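\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ric}{\mathrm{Ric}^{\sharp}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{Adapted vector fields and weak differentiability\\ on path spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elworthy and Li showed that two weak Sobolev spaces on the path space of a
compact Riemannian manifold coincide, and that an It\^o map identifies them
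with a subspace of the flat space $\D^{2,1}$. Their criterion for Markov
uniqueness follows. A short proof is given here. It uses adapted vector
fields, which need not be differentiated, in place of the two density
theorems of the original argument.
\end{abstract}

\section{Derivatives on $C_0\R^m$ and on $C_{x_0}M$.}

\subsection{Notation.}

Throughout, $M$ is a compact Riemannian manifold with Levi-Civita connection
$\nabla$. The space $C_{x_0}M$ of continuous paths $\sigma:[0,T]\to M$ issuing
from $x_0$ carries the law $\mu_{x_0}$ of Brownian motion, and $\Cyl$ is the
algebra of functions $k(\sigma_{t_1},\dots,\sigma_{t_l})$ with $k$ smooth. On
Wiener space $\Omega=C_0\R^m$ the coordinate process is $B$ and its filtration
is $(\F_t)$. Cameron-Martin paths are identified with their time derivatives,
so that $H=L^2([0,T];\R^m)$.

\subsection{The flat case.}

Write $D$ for the Malliavin derivative, $D_hF=\langle DF,h\rangle_H$, and
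$\delta$ for the adjoint of $D$. The norm of $\D^{p,1}(\Omega)$ is
$\|\cdot\|_{p,1}$, and
$\D^{2,1}(\Omega;H)=L^2([0,T];\D^{2,1}(\Omega;\R^m))$. By H\"older's
inequality $\A=\bigcap_{p<\infty}\D^{p,1}(\Omega)$ is a Fr\'echet algebra. Call
a process \emph{regular} if it is adapted and its components are continuous
maps $[0,T]\to\A$. We use five standard facts, see \cite{Nualart}.

\begin{enumerate}
\item[F1.] The map $\delta:\D^{2,1}(\Omega;H)\to L^2(\Omega)$ is continuous,
\cite{Kree}.

\item[F2.] If $g\in\D^{4,1}(\Omega)$ and $u\in L^4(\Omega;H)$ is adapted, then
$gu\in\Dom\delta$ and
$\delta(gu)=g\int_0^T\langle u_s,dB_s\rangle-\langle Dg,u\rangle_H$.

\item[F3.] For adapted $\theta$ and $p\ge2$,
$\|\int_0^T\langle\theta_s,dB_s\rangle\|_{p,1}^2
\le\const_p\int_0^T\|\theta_s\|_{p,1}^2\,ds$.

\item[F4.] If the solution of an SDE with smooth coefficients stays in a
compact set, then smooth functions of it are regular, and its Malliavin
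derivative solves the linearised equation.

\item[F5.] Set $\eps(a)=\exp(\int_0^T\langle a_s,dB_s\rangle-\frac12|a|_H^2)$.
Suppose $F\in L^2(\Omega)$ and $\Phi\in L^2(\Omega;H)$ satisfy
\[
\E\{F\,\delta(\eps(a)h)\}=\E\langle\Phi,\eps(a)h\rangle_H
\]
for all step functions $a,h\in H$. Then $F\in\D^{2,1}(\Omega)$ and $DF=\Phi$.
\end{enumerate}

To see F5, let $F_j$ and $\Phi_j$ be the chaos kernels. As $\delta(\eps(a)h)$
is the derivative of $\eps$ at $a$ in the direction $h$, the hypothesis reads
$\sum_j j\langle F_j,a^{\otimes(j-1)}\otimes h\rangle
=\sum_j\langle\Phi_j,a^{\otimes j}\otimes h\rangle$. Comparing degrees in $a$
gives $\Phi_{j-1}=jF_j$, so $\sum_j j\,j!\,|F_j|^2=\E|\Phi|_H^2<\infty$, which
proves the claim. In particular the space $W^{2,1}(\Omega)$ of weakly
differentiable functions is $\D^{2,1}(\Omega)$, as shown in \cite{Sugita}.

\subsection{The curved case.}

Let $W_t:T_{x_0}M\to T_{\sigma_t}M$ be damped parallel translation: $W_0$ is
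the identity and the covariant derivative of $W$ along $\sigma$ is
$-\frac12\Ric W$. Since $M$ is compact, $W_t$ and $W_t^{-1}$ are uniformly
bounded. Put $\frac{\D}{dt}=W_t\frac{d}{dt}W_t^{-1}$. The Bismut tangent space
$\HH_\sigma$ is the Hilbert space of vector fields $v$ along $\sigma$ with
$v_0=0$, $W^{-1}v$ absolutely continuous, and
$|v|^2=\int_0^T|\frac{\D}{dt}v_t|^2dt<\infty$. We use this metric to identify
$\HH$-one-forms with $\HH$-vector fields.

Differentiation of cylindrical functions along $\HH$ is closable in $L^2$,
\cite{Driver}. Its closure is $d$, with domain $\D^{2,1}(C_{x_0}M)$ and adjoint
$d^*=-\operatorname{div}$. The $H$-valued version of this space is
$\D^{2,1}(C_{x_0}M;H)=L^2([0,T];\D^{2,1}(C_{x_0}M;\R^m))$.

\section{It\^o maps and the main theorem.}

\subsection{The It\^o map.}

Let $X:M\times\R^m\to TM$ be a smooth bundle map and let $(x_t)$ solve
\[
dx_t=X(x_t)\circ dB_t
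\]
from $x_0$. As in \cite{EL2}, assume that the solutions of this equation are
Brownian motions, and that $\nabla_vX(e)=0$ whenever $v\in T_xM$ and
$e\perp\ker X(x)$. The gradient system of an isometric embedding is an example.

Put $Y=X^*$, $P=YX$, $K=1-P$ and $X^i=X(e_i)$. The first assumption says that
$XY$ is the identity and $\sum_i\nabla_{X^i}X^i=0$. Thus $K(x)$ is the
orthogonal projection onto $\ker X(x)$. The second, with Leibniz's rule applied
to a vector field $U=X(YU)$, gives
\begin{equation}\label{conn}
\nabla_vU=X\,\partial_v(YU),\qquad \nabla_vX=X(\partial_vP)K .
\end{equation}
Abbreviate $P(x_t)$ and $K(x_t)$ to $P_t$ and $K_t$. Let $(\F^{x_0}_t)$ be the
filtration of $(x_t)$, set $\F^{x_0}=\F^{x_0}_T$, and write
$\Pi=\E\{\,\cdot\,|\,\F^{x_0}\}$.

Through the It\^o map $\I:\omega\mapsto x_\cdot(\omega)$ we regard functions on
$C_{x_0}M$ as $\F^{x_0}$-measurable functions on $\Omega$. We represent an
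$\HH$-vector field $v$ by the process $u_t=Y(x_t)\frac{\D}{dt}v_t$. This is an
isometry, under which
\[
L^2\HH=\{u\in L^2(\Omega;H):\ u \text{ is $\F^{x_0}$-measurable and }
u_t=P_tu_t\}.
\]

\subsection{Weak derivatives and Markov uniqueness.}

Two spaces of test fields are considered in \cite{EL2}:
\[
\D^{2,1}\HH=L^2\HH\cap\D^{2,1}(C_{x_0}M;H),\qquad
\Cyl^0\HH=\operatorname{span}\{g\,dk:\ g,k\in\Cyl\}.
\]
Both lie in $\Dom d^*$, as will be seen in \S\ref{s:pull}. A function
$f\in L^2(C_{x_0}M)$ belongs to $W^{2,1}$ if there is $\phi\in L^2\HH$, its
weak derivative, such that
\begin{equation}\label{weak}
\E\{f\,d^*u\}=\E\langle\phi,u\rangle_H
\end{equation}
for all $u\in\D^{2,1}\HH$. The space ${}^0W^{2,1}$ is defined in the same way
with $u\in\Cyl^0\HH$. These are the domains of the adjoints of the two
restrictions of $d^*$.

\begin{theorem}[Elworthy and Li]\label{main}
For $f\in L^2(C_{x_0}M)$ the following are equivalent:
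\begin{enumerate}
\item[(i)] $f\in W^{2,1}$;
\item[(ii)] $f\in{}^0W^{2,1}$;
\item[(iii)] $f\circ\I\in W^{2,1}(\Omega)=\D^{2,1}(\Omega)$.
\end{enumerate}
When they hold, the weak derivative of $f$ is $\Pi D(f\circ\I)$.
\end{theorem}

The operator $-d^*d$ on $\Cyl$ has \emph{Markov uniqueness} if just one of its
self-adjoint extensions generates a sub-Markovian semigroup. By a theorem of
Eberle, \cite{Eberle}, this happens exactly when
$\D^{2,1}(C_{x_0}M)={}^0W^{2,1}$. Theorem~\ref{main} therefore gives:

\begin{corollary}[Elworthy and Li]\label{cor}
Markov uniqueness holds if and only if $f\mapsto f\circ\I$ maps
$\D^{2,1}(C_{x_0}M)$ onto the space of $\F^{x_0}$-measurable elements of
$\D^{2,1}(\Omega)$.
\end{corollary}

Eberle's theorem is used for this deduction only. Whether Markov uniqueness
does hold is not considered here.

\subsection{Relation to the original proof.}

These results are Theorems 4 and 2 of \cite{EL2}, where the argument is
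outlined. The complete proof, which also covers more general diffusion
measures, is in \cite{EL3}; I know of no other. It rests on two density
theorems. For (i)$\Rightarrow$(iii), the vector fields on $\Omega$ whose
projections to $C_{x_0}M$ belong to $\D^{2,1}\HH$ are shown to be dense,
\cite[Lemma 8]{EL2}. For (ii)$\Rightarrow$(i), $\Cyl^0\HH$ is shown to be a
dense subspace of $\D^{2,1}\HH$. Both statements involve derivatives on
$C_{x_0}M$ of quantities built from damped parallel translation.

Neither is needed below. The projection of $\eps(a)h$ is a scalar multiple of
an \emph{adapted} field (Lemma~\ref{adapted}), and by F2 the divergence of such
a product involves no derivative of the adapted factor. So it is enough to know
\eqref{weak} for the \emph{elementary fields}, the finite sums of terms
\[
r\mapsto g\,\one_{[0,t)}(r)P_re,\qquad g\in\Cyl,\quad t\in[0,T],\quad e\in\R^m .
\]
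These lie in $\D^{2,1}\HH$, and a Riemann sum approximates them from
$\Cyl^0\HH$. One argument then treats (i) and (ii) together. Parallel
translation is differentiated only on $\Omega$, where F4 applies.

The framework is that of Elworthy and Li, as is the use of conditioned
exponential martingales. Lemma~\ref{noise} goes back to \cite{EY} and
\cite{ELL}. Lemma~\ref{pull} and its consequences come from \cite{AE},
\cite{EL1} and \cite{EL3}. Both lemmas are proved here, so that
Theorem~\ref{main} depends on no result from those papers.

\section{The proofs.}

\subsection{Pulling back one-forms.}\label{s:pull}

Set $Q_t=Y(x_t)W_t$ and $J_t=W_t^{-1}X(x_t)$. These are bounded, with
$Q_tJ_t=P_t$ and $J_t=(Q_t^*Q_t)^{-1}Q_t^*$. We have $Q=PQ$, and
$P\circ dQ=-\frac12Y\Ric XQ\,dt$ by \eqref{conn}. Hence
$\circ\,dQ=(\circ\,dP)Q-\frac12Y\Ric XQ\,dt$, or in It\^o form
\begin{equation}\label{Q}
dQ_t=\big(dP_t+C(x_t)\,dt\big)Q_t ,
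\end{equation}
where $C=\frac12\sum_i(\partial_{X^i}P)^2-\frac12Y\Ric X$ is smooth and
symmetric. As $Q$ stays in a compact set of injective maps, F4 shows that $Q$
and $J$ are regular.

The vector field represented by $u$ is $v_t=W_t\int_0^tJ_ru_r\,dr$. So, for
$c\in\Cyl^m$, the one-form $v\mapsto\langle c,Y(x_t)v_t\rangle$ is represented
by
\[
[c,t]_r=\one_{[0,t)}(r)\,J_r^*Q_t^*c .
\]
Every $g\,dk$ is a finite sum of such forms. Conversely, using the coordinates
$\xi^j$ of an embedding of $M$, write $Y=\sum_jy_j\,d\xi^j$ with
$y_j:M\to\R^m$ smooth. This shows that $[c,t]\in\Cyl^0\HH$. Thus the fields
$[c,t]$ span $\Cyl^0\HH$.

\begin{lemma}\label{noise}
The process $N_t=\int_0^tK_s\,dB_s$ is a martingale for the filtration
$\G_t=\F_t\vee\F^{x_0}$. Also $\Pi\eta$ is $\F^{x_0}_t$-measurable for every
$\eta\in L^2(\F_t)$.
\end{lemma}

\begin{proof}
Take $g\in\Cyl$ and put $g_t=\E\{g|\F_t\}$. By the Markov property, between
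consecutive times of $g$ this is a smooth function of $t$, of $x_t$, and of
finitely many earlier values of $x$. So $g_t$ is $\F^{x_0}_t$-measurable, and
by It\^o's formula $g_t-g_0$ is an integral against $X(x_s)dB_s$. Since $XK=0$,
the product $g_tN_t$ is a martingale. For $s<t$ and bounded $\F_s$-measurable
$\zeta$ we get
\[
\E\{g\zeta(N_t-N_s)\}=\E\{\zeta(g_tN_t-g_sN_s)\}=0 .
\]
The products $g\zeta$ are total in $L^2(\G_s)$, which gives the first claim.
The second follows from
$\E\{\eta g\}=\E\{\eta g_t\}=\E\{\E\{\eta|\F^{x_0}_t\}\,g\}$.
\end{proof}

Integrals against $N$ are now taken in the filtration $(\G_t)$; for
$(\F_t)$-adapted integrands this changes nothing. Since $\F^{x_0}\subset\G_0$,
the integrands may depend on the whole path $x$, square integrable integrals
are annihilated by $\Pi$, and the It\^o isometry holds with $\Pi$ in place of
$\E$.

\begin{lemma}\label{pull}
The formula
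\[
\langle Ru,h\rangle_H=\langle u,h\rangle_H
+\int_0^T\langle u_s,(D_hP_s)\,dN_s\rangle,\qquad h\in H,
\]
defines a bounded operator $R:L^2\HH\to L^2(\Omega;H)$. It satisfies
$\Pi Ru=u$, and $Dk=R\,dk$ for $k\in\Cyl$.
\end{lemma}

\begin{proof}
By F4, $v_t=D_hx_t$ has covariant Stratonovich differential
$\nabla_vX\circ dB+Xh\,dt$. The It\^o correction is
\[
\tfrac12\sum_i\big(\nabla^2_{X^i,v}X^i+\nabla_{\nabla_vX^i}X^i\big)
=\tfrac12\nabla_v\sum_i\nabla_{X^i}X^i-\tfrac12\Ric v=-\tfrac12\Ric v ,
\]
which is the drift removed by $W^{-1}$. So, by \eqref{conn},
\begin{equation}\label{Dx}
W_t^{-1}D_hx_t=\int_0^tJ_sh_s\,ds+\int_0^tJ_s(D_hP_s)\,dN_s .
\end{equation}
Apply the It\^o isometry and sum over an orthonormal basis of $H$. Since
$|DP_s|\le\const|Dx_s|$, this gives
$\Pi|Dx_t|^2\le\const\,(1+\int_0^t\Pi|Dx_s|^2ds)$. By Gronwall's lemma
$\Pi|DP_s|^2\le\const$. Hence
\[
\E|Ru-u|_H^2\le\E\int_0^T|u_s|^2\,\Pi|DP_s|^2\,ds\le\const\,\E|u|_H^2 ,
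\]
and $\Pi Ru=u$. Pairing \eqref{Dx} with the $\G_0$-measurable vector $Q_t^*c$
gives $\langle c,Y(x_t)D_hx_t\rangle=\langle R[c,t],h\rangle_H$. Summing over
the times of $k$ gives $Dk=R\,dk$.
\end{proof}

There are two consequences. First, the $L^2$ norms of $dk$ and $Dk$ are
equivalent, so $\D^{2,1}(C_{x_0}M)$ is the closure of $\Cyl$ in
$\D^{2,1}(\Omega)$. It follows that $\D^{2,1}\HH$ contains the elementary
fields, since $r\mapsto gP_re$ has cylindrical components and is continuous
into $\A$. It also follows that $\D^{2,1}\HH$ is contained in
\[
\mathcal V=L^2\HH\cap\D^{2,1}(\Omega;H).
\]
So is $\Cyl^0\HH$, because $J$ and $Q$ are regular.

Second, for $U\in\Dom\delta$ and $k\in\Cyl$ we have
$\E\{k\,\delta U\}=\E\langle dk,R^*U\rangle_H$. Therefore
\begin{equation}\label{div}
R^*U\in\Dom d^*,\qquad d^*R^*U=\Pi\,\delta U .
\end{equation}
Since $\Pi R$ is the identity, $R^*u=u$ for $u\in L^2\HH$. By F1, then,
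$\mathcal V\subset\Dom d^*$, and $d^*=\Pi\delta$ is continuous on $\mathcal V$
for the norm of $\D^{2,1}(\Omega;H)$.

\subsection{Riemann sums.}

For a step function $a\in H$ set
\[
\bar\eps(a)=\exp\Big(\int_0^T\langle a_s,P_s\,dB_s\rangle
-\frac12\int_0^T|P_sa_s|^2ds\Big).
\]

\begin{lemma}\label{sums}
\begin{enumerate}
\item[(a)] $\bar\eps(a)$ lies in the closure of $\Cyl$ in $\A$.
\item[(b)] Every elementary field lies in the closure of $\Cyl^0\HH$ in
$\D^{2,1}(\Omega;H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t>0$ and put $t_i=it/l$. If $\theta$ is regular and $\xi\in C^\infty(M)$
then, as $l\to\infty$,
\begin{equation}\label{riemann}
\sum_{r<t_i<t}\theta_{t_i}\big(\xi(x_{t_{i+1}})-\xi(x_{t_i})\big)
\to\int_r^t\theta_s\,d\xi(x_s),\qquad
\sum_{r<t_i<t}\theta_{t_i}\frac tl\to\int_r^t\theta_s\,ds
\end{equation}
in $\A$, uniformly in $r\in[0,t]$. Indeed the sums are integrals of an adapted
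step process $\theta^l$ with $\int_r^t\|\theta^l_s-\theta_s\|_{p,1}^2ds\to0$
uniformly in $r$, for every $p$. The It\^o differential of $\xi(x_s)$ has
regular coefficients, so F3 applies.

(a) By It\^o's formula,
$P_s\,dB_s=\sum_jy_j(x_s)\big(d\xi^j(x_s)-\frac12\Delta\xi^j(x_s)\,ds\big)$.
So \eqref{riemann} puts the exponent $G$ of $\bar\eps(a)$ in the closure of
$\Cyl$, which is an algebra. As $\exp|G|$ has moments of all orders, the series
$\sum_jG^j/j!$ converges in $\A$ by dominated convergence.

(b) Transposing \eqref{Q} gives, for $r<t$,
\[
P_re=J_r^*Q_r^*e
=J_r^*\Big(Q_t^*e-\int_r^tQ_s^*\big(dP_s+C(x_s)\,ds\big)e\Big).
\]
Put $c_i=\big(P_{t_{i+1}}-P_{t_i}+\frac tlC(x_{t_i})\big)e\in\Cyl^m$. For
$g\in\Cyl$ the field $[ge,t]-\sum_{i<l}[gc_i,t_i]$ belongs to $\Cyl^0\HH$, and
its value at time $r$ is
\[
g\,\one_{[0,t)}(r)\,J_r^*\Big(Q_t^*e-\sum_{r<t_i<t}Q_{t_i}^*c_i\Big).
\]
By \eqref{riemann} this tends to $g\,\one_{[0,t)}(r)P_re$ in $\A$, uniformly in
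$r$.
\end{proof}

\subsection{Projecting an exponential field.}

\begin{lemma}\label{adapted}
For step functions $a,h\in H$ we have $R^*(\eps(a)h)=\bar\eps(a)\,u$, where
$u\in L^2\HH$ is adapted to $(\F^{x_0}_t)$ and $\E\int_0^T|u_s|^4ds<\infty$.
\end{lemma}

\begin{proof}
Factorise $\eps(a)=\bar\eps(a)Z_T$, where
$Z_t=1+\int_0^tZ_s\langle a_s,dN_s\rangle$ is the exponential martingale of
$\int\langle a,dN\rangle$. For $w\in L^2\HH$ the It\^o isometry gives
\[
\Pi\{Z_T\langle Rw,h\rangle_H\}=\langle w,u\rangle_H,\qquad
u_s=P_s\big(h_s+\Pi\{Z_s\,D_hP_s\}K_sa_s\big).
\]
Now $Z_s\,D_hP_s$ is $\F_s$-measurable, with moments of every order bounded in
$s$. So $u$ has the stated integrability, and it is adapted by
Lemma~\ref{noise}. Multiplying by the $\F^{x_0}$-measurable function
$\bar\eps(a)$ and taking expectations, we obtain
$\E\langle Rw,\eps(a)h\rangle_H=\E\langle w,\bar\eps(a)u\rangle_H$.
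\end{proof}

\subsection{To prove Theorem \ref{main}.}

Assume (iii). For $u\in\mathcal V$,
\[
\E\{f\,d^*u\}=\E\{f\,\delta u\}=\E\langle Df,u\rangle_H
=\E\langle P\,\Pi Df,u\rangle_H .
\]
Both spaces of test fields lie in $\mathcal V$, so (i) and (ii) hold.

Now assume either (i) or (ii), with weak derivative $\phi$. The set
$\mathcal T$ of those $u\in\Dom d^*$ which satisfy \eqref{weak} is a linear
subspace, closed in the graph norm of $d^*$. It contains the elementary fields.
Under (i) this is because they lie in $\D^{2,1}\HH$. Under (ii) it follows from
Lemma~\ref{sums}(b) and the continuity of $d^*$ on $\mathcal V$.

Let $a$, $h$ and $u$ be as in Lemma~\ref{adapted}. Being adapted, $u$ is the
limit in $L^4(\Omega\times[0,T])$ of adapted step processes $w^j$ with values
in $\Cyl^m$. The adapted elementary fields $u^j=Pw^j$ have the same limit. By
Lemma~\ref{sums}(a) choose $g^j\in\Cyl$ tending to $\bar\eps(a)$ in
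$\D^{4,1}(\Omega)$. Then $g^ju^j$ is elementary and tends to $\bar\eps(a)u$ in
$L^2\HH$. Moreover, by F2,
\[
d^*(g^ju^j)=\Pi\Big\{g^j\int_0^T\langle u^j_s,dB_s\rangle
-\langle Dg^j,u^j\rangle_H\Big\},
\]
which converges in $L^2$ by the H\"older and Burkholder inequalities. Hence
$R^*(\eps(a)h)=\bar\eps(a)u$ belongs to $\mathcal T$. With \eqref{div} this
gives
\[
\E\{f\,\delta(\eps(a)h)\}=\E\{f\,d^*R^*(\eps(a)h)\}
=\E\langle R\phi,\eps(a)h\rangle_H .
\]
By F5, $f\in\D^{2,1}(\Omega)$ and $Df=R\phi$. This is (iii), and applying $\Pi$
gives $\phi=\Pi Df$. \qed

\end{document}
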